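# A short proof of critical chaos for characteristic polynomials of complex i.i.d. matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cai, Fang and Guo proved that the critical and near-critical characteristic-polynomial measures of a complex i.i.d. matrix converge to critical Gaussian multiplicative chaos, jointly with their height marks and with averages of the logarithmic field. We give a much shorter proof of the same theorem. Its main tools are a formula for fractional moments of the determinant of a fixed matrix plus Gaussian noise, and a martingale criterion for critical mass.

## 1. Introduction

### 1.1 The theorem

Let $A_N=N^{-1/2}(\xi_{ab})_{a,b\le N}$ have i.i.d. entries with a fixed law. Assume that $\mathbb E\xi=\mathbb E\xi^2=0$, $\mathbb E|\xi|^2=1$, and all moments are finite. Put $\kappa=\mathbb E|\xi|^4-2$ and $t=\frac12\log N$. Fix a closed disc $K\subset\mathbb D$ centred at $0$, and write $dz$ for area measure. Define
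$$h_N(z)=\sqrt2\Big[\log|\det(A_N-z)|+\tfrac N2(1-|z|^2)\Big],\qquad U_N(z)=\frac{2t-h_N(z)}{\sqrt t}.$$
For $\lambda\in\mathbb R$ we always write $\gamma=2-\lambda/\sqrt t$ and $\nu=\gamma/\sqrt2$. On $K$, set
$$Z_N(\lambda)(dz)=\sqrt t\,\frac{e^{\gamma h_N(z)}}{\mathbb Ee^{\gamma h_N(z)}}\,dz,\qquad \Xi_N(dz,du)=Z_N(0)(dz)\,\delta_{U_N(z)}(du).$$
For real $\varphi\in C_c^\infty(\mathbb D)$, let $\mathcal Y_N(\varphi)=\int\varphi h_N-\mathbb E\int\varphi h_N$.

Let $G_\kappa$ be the centred Gaussian field on $\mathbb D$ with covariance
$$K_\kappa(z,w)=-\log|z-w|+\tfrac\kappa2(1-|z|^2)(1-|w|^2).$$
Let $D_\kappa$ be its derivative-normalized critical chaos, restricted to $K$. Put $\rho(du)=ue^{-u^2/2}\mathbf 1_{u>0}\,du$ and
$$F(\lambda)=\sqrt{2/\pi}\,e^{-\lambda^2/2}\int e^{\lambda u}\rho(du)=\sqrt{2/\pi}\,e^{-\lambda^2/2}+2\lambda\,\mathsf N(\lambda),$$
where $\mathsf N$ is the standard normal distribution function.

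**Theorem 1** (Cai–Fang–Guo [CFG, Theorem 1]). *For every $\Lambda<\infty$ and all $\varphi_1,\dots,\varphi_\ell$,*
$$\Big(Z_N(0),\,\Xi_N,\,(\mathcal Y_N(\varphi_j))_j,\,(Z_N(\lambda))_{|\lambda|\le\Lambda}\Big)\Longrightarrow\Big(\sqrt{\tfrac2\pi}D_\kappa,\ \sqrt{\tfrac2\pi}D_\kappa\otimes\rho,\ (G_\kappa(\varphi_j))_j,\ (F(\lambda)D_\kappa)_{|\lambda|\le\Lambda}\Big)$$
*in $\mathcal M_+(K)\times\mathcal M_+(K\times\mathbb R)\times\mathbb R^\ell\times C([-\Lambda,\Lambda],\mathcal M_+(K))$. Finite measures carry the weak topology, and curves carry the uniform bounded-Lipschitz metric.*

### 1.2 Previous work and what is new

Webb and Wong [WW] found the one-point moments for the Ginibre ensemble. Subcritical chaos was obtained by Bourgade, Dubach, Hartung and Keles [BDHK] for normal matrices, and by Cipolloni and Landon [CL] for i.i.d. matrices.

The only proof of Theorem 1 that I know is the one in [CFG]. It couples Dyson Brownian motions at two points down to logarithmic time scales. It also proves Stein-type approximations for growing lists of observations, and estimates determinant-weighted barrier probabilities at two points on every scale.

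The new contribution here is the proof, which needs none of those steps. It has four ingredients.

1. Lemma 2 evaluates $\mathbb E|\det(Y+\text{noise})|^{2\nu}$ for a fixed matrix $Y$, using an explicit subsolution and supersolution of the heat equation. This replaces relaxation of Dyson Brownian motion.
2. Proposition 3 controls critical mass by the quadratic variation of one stopped martingale. Barrier probabilities are needed only for a single Brownian motion.
3. A convexity bound on a gradient decorrelates the microscopic scales (Lemma 5). This replaces the two-point coupling.
4. Two applications of one four-moment lemma reduce the problem to a Gaussian component of fixed size. A qualitative central limit theorem then suffices.

The random-matrix results we cite are listed in §2.2. All are also used in [CFG], and none concerns critical chaos. Two of them, (I3) and (I4), were themselves proved using Dyson Brownian motion. They enter only in §7.3, to identify the field averages and the deterministic normalizer.

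Several ideas are borrowed. Characteristics for determinants and for two resolvents are used in [CL, CES2, CEX]. Barrier truncation and conditioning follow [AS, DRSV, BM, La]. The comparison method is that of [TV], with the interpolation of [KY]. From [CFG] I take the multiplicative overlap estimate, the thinned entry law, the Jensen bound for regularized determinants, the use of [JS], and the treatment of field averages. These steps are proved again below, and no result of [CFG] is used.

## 2. Notation and cited results

### 2.1 Resolvents

Fix a closed centred disc $K'\subset\mathbb D$ containing $K$ and the supports of the $\varphi_j$. Points $z,w$ lie in $K'$. We write $\operatorname{tr}=N^{-1}\operatorname{Tr}$. "W.o.p." means with probability $1-O(N^{-D})$ for every $D$.

An *i.i.d. matrix of variance $r$ and cumulant $\kappa$* has entries $N^{-1/2}\xi$ with $\mathbb E\xi=\mathbb E\xi^2=0$, $\mathbb E|\xi|^2=r$ and $\mathbb E|\xi|^4=\kappa+2r^2$. Unless called fixed, the law may depend on $N$, with uniformly bounded moments. The symbol $\kappa$ refers to the matrix under discussion.

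For a square matrix $Y$ and a *height* $\eta>0$, put $L(Y,\eta)=\log\det(YY^*+\eta^2)$ and
$$\mathcal G=\begin{pmatrix}\eta&Y\\-Y^*&\eta\end{pmatrix}^{-1}=\begin{pmatrix}P&-R\\R^*&\tilde P\end{pmatrix},\qquad m=\operatorname{tr}P=\operatorname{tr}\tilde P .$$
Thus $P=\eta(YY^*+\eta^2)^{-1}$ and $R=(YY^*+\eta^2)^{-1}Y$. We have $\|\mathcal G\|\le1/\eta$ and
$$P^2+RR^*=P/\eta,\qquad \tilde P^2+R^*R=\tilde P/\eta,\qquad \partial_\eta L=2Nm.\tag{2.1}$$
For the pair $Y=A-z$ and $Y=A-w$, at heights $\eta_z$ and $\eta_w$, define
$$J=\begin{pmatrix}b&a\\\tilde a&\bar b\end{pmatrix},\qquad a=\operatorname{tr}P_zP_w,\quad\tilde a=\operatorname{tr}\tilde P_z\tilde P_w,\quad b=\operatorname{tr}R_zR_w^* .$$
Cauchy–Schwarz and (2.1) bound the absolute row and column sums of $J$, giving
$$\|J\|\le\sqrt{m_zm_w/(\eta_z\eta_w)}.\tag{2.2}$$

The deterministic counterparts depend on numbers $r<T$. Both stay within a small constant $s_0=s_0(K')$ of $1$. Put
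$$\tau=T-r,\qquad\beta_z=\frac{\sqrt{T-|z|^2}}T,\qquad J_0^\circ=\begin{pmatrix}z\bar w/T^2&\beta_z\beta_w\\\beta_z\beta_w&\bar zw/T^2\end{pmatrix},$$
and let $J_r^\circ=J_0^\circ(1-rJ_0^\circ)^{-1}$ and $d_r=\det(1-rJ_0^\circ)$. For $T=1$,
$$d_r(z,w)=r|z-w|^2+\tau\big(1+r-r|z|^2-r|w|^2\big).\tag{2.3}$$
The general case follows by scaling. Hence
$$d_r\asymp\tau+|z-w|^2,\qquad\|J_r^\circ\|\le C/d_r,\qquad\operatorname{Tr}J_r^\circ=-\partial_r\log d_r.\tag{2.4}$$
When $z=w$, every entry of $J_r^\circ$ equals $1/(2\tau)+O(1)$.

For an i.i.d. matrix $A$ of variance $r$, define the regularized field
$$\Phi_r^T(z)=\frac1{\sqrt2}\Big[L(A-z,\tau\beta_z)-N(\log T-r\beta_z^2)+\tfrac\kappa2\beta_z^4\Big].$$
For $T=1$ we write $\Phi_r=\Phi_r^1$ and
$$C_r(z,w)=-\tfrac12\log d_r(z,w)+\tfrac\kappa2\beta_z^2\beta_w^2,\qquad V_r(z)=C_r(z,z).$$

### 2.2 Cited results

We state these in our notation and only in the strength needed. Here $c>0$ is a small constant.

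**(I1) Local laws** ([AEK]; [CES1, Theorems 3.1 and 5.2]). Fix $\delta>0$. For an i.i.d. matrix of variance $r$, at heights $\tau\beta_z$ with $\tau\ge N^{\delta-1}$, w.o.p. and uniformly,
$$\max_{i,j}|\mathcal G_{ij}|\le C,\qquad|m-\beta_z|+|\operatorname{tr}R+z/T|\le N^\delta/(N\tau).$$
If $\tau\ge N^{-c}$, then also $\|J-J_r^\circ\|\le N^{-3/4}$.

**(I2) Central limit theorem** ([CES1, Proposition 3.3], integrated in the height; also [CL, Proposition 2.15]). For a fixed law, $\mathbb E\Phi_r^T(z)\to0$ uniformly in $z$ and $\tau\ge N^{-c}$. For fixed $r<1$, the finite-dimensional laws of $\Phi_r$ converge to centred Gaussian laws with covariance $C_r$.

**(I3) Small heights** ([CES1, Proposition 3.3 and Lemma 4.4]). Take a fixed law of variance one, and let $\eta_c=N^{-1+\delta_1}$ for a small $\delta_1>0$. For $|z-w|\ge N^{-c}$ and $\eta,\eta'\in[\eta_c,c]$,
$$N^2|\operatorname{Cov}(m_z(\eta),m_w(\eta'))|\le C|z-w|^{-4}+N^{-c}/(\eta\eta').$$
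For $f\in C_c^\infty(\mathbb C)$, the variable $\int\Delta f\,[L(A-z,\eta_c)-L(A-z,0)]\,dz$ minus its mean tends to $0$ in $L^1$.

**(I4) The normalizer** ([CL, Theorem 1.4], at one point). For a fixed law of variance one, uniformly in $z$ and in bounded $\nu\ge0$,
$$\mathbb E|\det(A-z)|^{2\nu}\sim\mathcal N_\nu(z):=c_\nu N^{\nu^2/2}\exp\Big(-\nu N(1-|z|^2)+\tfrac{\nu(\nu-1)}2\kappa(1-|z|^2)^2\Big).$$
Here $c_\nu=(2\pi)^{\nu/2}/\mathsf G(1+\nu)$, and $\mathsf G$ is the Barnes function.

**(I5) Critical Gaussian chaos** ([DRSV]; [JSW, Theorems 5.3–5.4]; [La]). Let $\hat G_k$ be $G_\kappa$ mollified at scale $e^{-k}$. On $K$,
$$\sqrt k\,e^{2\hat G_k-2\operatorname{Var}\hat G_k}\,dz\longrightarrow\sqrt{2/\pi}\,D_\kappa$$
in probability, and the limit has no atoms. By [JS, Theorem 1.1], the same limit holds in law for any smooth centred Gaussian fields whose covariances differ from those of $\hat G_k$ by uniformly bounded amounts that tend to $0$ uniformly away from the diagonal.

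Differentiating the definition of $\Phi_r^T$ and using (I1) gives, w.o.p. and for any fixed $\delta>0$,
$$|\nabla_z\Phi_r^T|+|\partial_T\Phi_r^T|\le N^\delta/\tau\qquad(\tau\ge N^{\delta-1}).\tag{2.5}$$

## 3. Determinant moments under Gaussian noise

Let $\mathsf B_u$ be a matrix of independent complex Brownian motions with $\mathbb E|\mathsf B_{ab}(u)|^2=u$.

**Lemma 2.** *Let $y_1\le\dots\le y_N$ be the squared singular values of an $N\times N$ matrix $Y$. Suppose $ny_n\le1$, where $n_0\le n<N$ and $n_0$ is an absolute constant. Let $S$ be the maximum of $\sum_i\log(y_i+x)-x$ over $x>0$. Let $Q=\sum_i(y_i+x)^{-2}$ at the maximizer. Then, uniformly for $\nu\in[1,4]$,*
$$\mathbb E|\det(Y+\mathsf B_1)|^{2\nu}=c_\nu\,e^{\nu S}Q^{-\nu^2/2}\exp O\Big(ny_n+\frac{\log N}n\Big).$$

For $\nu=1$ this is Laplace's method applied to the known identity (see [FK])
$$\mathbb E|\det(Y+\mathsf B_1)|^2=\sum_{I\subset[N]}|I|!\prod_{i\notin I}y_i=\int_0^\infty e^{-x}\det(YY^*+x)\,dx.\tag{3.1}$$

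*Proof.* **Removing $n$ rows.** By unitary invariance, take $Y$ diagonal. Given all rows except the $i$th, $|\det(Y+\mathsf B_1)|$ is a constant times $|\sqrt{y_i}\,u+\mathsf g|$. Here $|u|\le1$ and $\mathsf g$ is a standard complex Gaussian. The function $v\mapsto\mathbb E|v+\mathsf g|^{2\nu}$ is smooth, positive and even. So replacing $y_1,\dots,y_n$ by $0$ changes the moment by a factor $e^{O(ny_n)}$.

The maximizer solves $\sum(y_i+x)^{-1}=1$. It therefore moves by at most $y_n$, and afterwards it is at least $n$. Thus $S$ and $\log Q$ change by $O(y_n)$, and we may assume $y_1=\dots=y_n=0$.

From now on $Y$ denotes the remaining $(N-n)\times N$ matrix, and $Y_u=Y+\mathsf B_u$. Gram–Schmidt on the $n$ purely Gaussian rows shows that the moment equals $\mathbb E\det(Y_1Y_1^*)^\nu$ times
$$\prod_{j=1}^n\frac{\Gamma(j+\nu)}{\Gamma(j)}=c_\nu(n/e)^{\nu n}n^{\nu^2/2}e^{O(1/n)}.\tag{3.2}$$

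**An approximate solution of the heat equation.** Keep the $n$ zeros in the list $(y_i)$, and put $p_i=(y_i+x)^{-1}$ and $Q_j=\sum p_i^j$. For $\tau\in(0,1]$, define $x=x(Y,\tau)$ by $Q_1=1/\tau$, so that $n\tau\le x\le N\tau$. Set
$$S=\sum_i\log(y_i+x)-n\log\tau-x/\tau,\qquad U=\log(\tau^2Q_2)\in[-\log N,-\log n].$$

The generator of $Y_u$ is $\mathcal L=\sum\partial_{ab}\bar\partial_{ab}$. Its carré du champ is $\mathcal E(f,f')=\sum y_i\,\partial_if\,\partial_if'$, where $\partial_i=\partial/\partial y_i$. Put $\mathcal D=\mathcal L-\partial_\tau$. Since $\partial_iS=p_i$,
$$\mathcal E_0:=\mathcal E(S,S)=\sum y_ip_i^2=Q_1-xQ_2.$$
At fixed $x$, direct differentiation gives
$$\mathcal L\sum\log(y_i+x)=x\operatorname{Tr}(YY^*+x)^{-1}\operatorname{Tr}(Y^*Y+x)^{-1}=xQ_1^2-nQ_1.\tag{3.3}$$
Differentiating (3.3) in $x$, and writing $\theta=2xQ_1-n$, we get
$$\mathcal LQ_1=Q_1^2-\theta Q_2,\qquad\mathcal LQ_2=4Q_1Q_2-2xQ_2^2-2\theta Q_3.$$

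The zeros give $Q_j\ge nx^{-j}$, and clearly $xQ_{j+1}\le Q_j$. Hence $|\partial_iQ_j|\le jp_iQ_j/n$ at fixed $x$. Also
$$|\partial_ix|=p_i^2/Q_2\le xp_i/n,\qquad|\partial_iU|\le4p_i/n.$$
Now substitute $x=x(Y,\tau)$. The second-order terms of the chain rule are $-2j\,\mathcal E(Q_{j+1},x)+j(j+1)Q_{j+2}\,\mathcal E(x,x)$. By the preceding bounds,
$$\mathcal D[Q_j]=\mathcal LQ_j-jQ_{j+1}\mathcal Dx+O(n^{-2}xQ_{j+1}\mathcal E_0).$$
For $j=1$ the left side is $\tau^{-2}=Q_1^2$, so $\mathcal Dx=-\theta+O(n^{-2}x\mathcal E_0)$. For $j=2$ the terms containing $\theta$ then cancel, and
$$\mathcal DU=-2Q_1+4Q_1-2xQ_2+O(\mathcal E_0/n^2)=\big(2+O(n^{-2})\big)\mathcal E_0.$$
The expression for $S$ is stationary in $x$, and its $\tau$-derivative at fixed $x$ equals (3.3). Therefore
$$\mathcal DS=2\mathcal E(Q_1,x)-Q_2\,\mathcal E(x,x)=\sum y_ip_i^4/Q_2=O(\mathcal E_0/n).$$
Combining these estimates, for bounded $\alpha$,
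$$\mathcal De^{\nu S-\alpha U}=\big(\nu^2-2\alpha+O(1/n)\big)\,\mathcal E_0\,e^{\nu S-\alpha U}.$$

**Conclusion.** Evaluate $e^{\nu S-\alpha U}$ along $(Y_u,1-u)$. It is a supermartingale for $\alpha=\nu^2/2+C/n$ and a submartingale for $\alpha=\nu^2/2-C/n$. It is uniformly integrable, being bounded by a polynomial in $\|Y_u\|$.

As $u\to1$ we have $x/\tau\to n$, so the process tends to $\det(Y_1Y_1^*)^\nu(n/e)^{\nu n}n^\alpha$. Thus
$$\mathbb E\det(Y_1Y_1^*)^\nu=(e/n)^{\nu n}e^{\nu S}(nQ)^{-\nu^2/2+O(1/n)}.$$
Multiply by (3.2) and use $1/N\le nQ\le1$. ∎

## 4. A martingale criterion for critical mass

In this section $t\to\infty$ is a parameter and $\lambda$ is fixed. Let $k_1\to\infty$ with $k_1\le t/4$, and let $\log t\le t-t_*\le\sqrt t$.

Let $(X_k(z))_{k_1\le k\le t_*}$, $z\in K$, be a measurable family of continuous martingales in one filtration $(\mathcal F_k)$. Let $v_k(z)$ be adapted, with $dv_k(z)=d\langle X(z)\rangle_k$. We assume the following.

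* **(H1)** $|v_k(z)-k|\le C_0$.
* **(H2)** $\big|\frac d{dk}\langle X(z),X(w)\rangle_k\big|\le C_0(1+e^{2k}|z-w|^2)^{-1}+t^{-20}$.
* **(H3)** With probability tending to one, $|X_k(z)-X_k(w)|\le3$ for all $k$ and all $|z-w|\le e^{-k}/k$.

It is enough that (H1) and (H2) hold up to a stopping time that reaches $t_*$ with probability tending to one. All processes are then stopped at that time.

Put $g(u)=\log^2u$ and
$$M_k=e^{\gamma X_k-\gamma^2v_k/2},\qquad x_k=2v_k-X_k,\qquad\text{so that}\quad M_k\asymp e^{2k-\gamma x_k}.\tag{4.1}$$

Let $p(u,x)$ be the probability that Brownian motion with drift $\lambda/\sqrt t$, started at $x$, stays positive for time $u$. For $x>0$, write $y=x/\sqrt u$ and $l=\lambda\sqrt{u/t}$. Then
$$p=\mathsf N(y+l)-e^{-2ly}\mathsf N(l-y).$$
Consequently, for $u\le t$,
$$0\le\partial_xp\le C/\sqrt u,\qquad|\partial_up|\le C/u.\tag{4.2}$$
Define $H(v,x)=\sqrt t\,p(t-v,x)$. The $y$-derivative of $p$ at $0$ is $F(l)$, so
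$$H(v,x)\to F(\lambda)x^+\quad\text{locally uniformly as }t\to\infty.\tag{4.3}$$

**Proposition 3.** *Let $\mathcal B$ be the set of $z$ such that $x_k(z)\le g(v_k(z))$ for some $k\in[k_1,t_*]$. Suppose that*
$$(\log k_1)^3\int_KM_{k_1}\to0\quad\text{in probability}.\tag{$*$}$$
*Then, in probability and for every bounded $f$,*
$$\sqrt t\int_{\mathcal B}M_{t_*}\to0,\qquad\sqrt t\int_KfM_{t_*}-\int_KfM_{k_1}H(v_{k_1},x_{k_1})\to0.$$
*Condition $(*)$ is automatic if the martingales start at a fixed time $k_0$, satisfy (H1) from that time, satisfy (H3) for every choice of $k_1\to\infty$, and have $\int M_{k_0}$ tight.*

*Proof.* **No point goes far above the critical line.** Assume only that $\int M_{k_1}$ is tight. By Doob's inequality, so is $\mathfrak m=1+\sup_k\int M_k$. Suppose $x_k(z)\le-g(v_k(z))$ at one point. Integrating (4.1) over the disc in (H3) gives $\mathfrak m\ge ck^{-2}e^{g(k/2)}$, which tends to infinity. So, with probability tending to one,
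$$x_k(z)>-g(v_k(z))\quad\text{for all }z\in K\text{ and }k\in[k_1,t_*].\tag{4.4}$$

**A stopped martingale is almost constant.** Let $\varsigma_z$ be the first $k\ge k_1$ with $x_k(z)\le g(v_k(z))$, and put
$$\mathcal Z_k=\int_Kf(z)\,\big[M\,H(v,x)\big]_{k\wedge\varsigma_z}\,dz.$$
Before $\varsigma_z$, Itô's formula gives $d(MH)=\vartheta\,dX$ with $\vartheta=M(\gamma H-\partial_xH)$. Set $\vartheta=0$ afterwards.

Since $t/(t-v_k)\le Ck$, (4.2) gives $|\vartheta|\le C\sqrt k(1+x)M$. By (4.1) and $x\ge g(v)$,
$$|\vartheta|\le Ck^{3/2}(1+M),\qquad|\vartheta|\le Ck^{3/2}e^{2k-g(k/2)}.$$
Split (H2) at $|z-w|=k^5e^{-k}$. This gives
$$\frac{d\langle\mathcal Z\rangle_k}{dk}\le Ck^{-10}\Big(\int|\vartheta|\Big)^2+Ck^{10}e^{-2k}\sup|\vartheta|\int|\vartheta|\le Ck^{-7}\mathfrak m^2.$$
Hence $\mathcal Z_{t_*}-\mathcal Z_{k_1}\to0$ in probability.

**Stopping costs little.** We have
$$\sqrt t\int fM_{t_*}-\mathcal Z_{t_*}=\sqrt t\int_{\mathcal B}fM_{t_*}-\int_{\mathcal B}f\,[MH]_{\varsigma_z}+\int_{K\setminus\mathcal B}f\,[M(\sqrt t-H)]_{t_*}.\tag{4.5}$$
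Condition on $\mathcal F_{k_1}$, and let $\mathbb Q_z$ have density $M_{t_*}(z)/M_{k_1}(z)$. By Girsanov's theorem and a time change, $x_k(z)=\mathsf x(v_k(z))$ under $\mathbb Q_z$. Here $\mathsf x$ is a Brownian motion with drift $\lambda/\sqrt t$, started at time $u_0=v_{k_1}(z)$ and continued to time $t$.

Put $t'=t_*-C_0$ and
$$E=\{\mathsf x>-g\text{ on }[u_0,t']\}\cap\{\mathsf x\le g\text{ somewhere in }[u_0,t]\}.$$
Restrict the first term of (4.5) to the event (4.4). By the Markov property and the definition of $H$, each of the three integrands then has conditional absolute mean at most $\|f\|_\infty\sqrt t\,M_{k_1}(z)\,\mathbb Q_z(E)$.

Cover $[u_0,t]$ by the intervals $[u_j,4u_j]$, where $u_j=2^ju_0\le t/2$. Put $g_j=g(4u_j)$. Suppose $E$ occurs and the last time up to $t$ with $\mathsf x\le g$ lies in the $j$th interval. Then $\mathsf x>-g_j$ on all of $[u_0,t']$, and $\mathsf x\le g_j$ somewhere in $[u_j,t]$.

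By the Markov property at $u_j$ and (4.2), this has probability at most
$$p(u_j-u_0,x_{k_1}+g_j)\,\sup_y\big[p(t'-u_j,y+g_j)-p(t-u_j,y-g_j)\big]\le C\min\Big(1,\frac{x_{k_1}^++g_j}{\sqrt{u_j-u_0}}\Big)\frac{g_j}{\sqrt t}.$$
Sum over $j$, splitting at $u_j=(k_1+x_{k_1}^+)^4$. We get $\sqrt t\,\mathbb Q_z(E)\le C\log^3(k_1+x_{k_1}^+)$. By (4.1),
$$M_k\log^3(k+x_k^+)\le CM_k\log^3k+Ce^{-k/2}.$$
So $(*)$ makes all three terms of (4.5) tend to zero. This proves both limits.

**The last assertion.** Apply (4.4) from time $k_2=k_1^{1/4}$, where $\int M_{k_2}$ is tight by the martingale property. Use the same change of measure on $[k_2,k_1]$. Restricted to (4.4), $\int M_{k_1}$ has conditional mean at most
$$Ck_1^{-1/2}\int M_{k_2}\big(x_{k_2}^++g(2k_1)\big)\le Ck_1^{-1/4}\Big(1+\int M_{k_2}\Big).$$
This gives $(*)$. ∎

## 5. Estimates along the matrix flow

Fix a small $\epsilon>0$ and put $s_N=N^{-\epsilon}$. Let $s\in[s_N,s_0]$ and $r_0=1-s$. Let $A_{r_0}$ be an i.i.d. matrix of variance $r_0$, and set
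$$A_r=A_{r_0}+N^{-1/2}\mathsf B_{r-r_0}.$$
Then $A_r$ has variance $r$, and its cumulant does not depend on $r$. Fix $T\in[1-s/2,1+s]$, and write $\omega=t^4/(N\tau)+N^{-1/8}$. Note that $\int_{r_0}^r\omega\tau^{-1}\,dr'\le Ct\omega$.

**Proposition 4.** *There is a function $\hat\beta_z=\beta_z+O(N^{-3/4})$, determined by $A_{r_0}$, with the following property. Take the resolvent of $A_r-z$ at height $\tau\hat\beta_z$. Then w.o.p., for all $z,w$ and all $r_0\le r\le T-t^{10}/N$:*

* (a) $|m-\hat\beta_z|\le Ct^2/(N\tau)$;
* (b) $\|J-J_r^\circ\|\le\omega/\tau$;
* (c) $a\le C/(\tau+|z-w|^2)$;
* (d) $\Phi_r^T(z)=\Phi_{r_0}^T(z)+\mathcal M_r(z)+O(\omega)$.

*Here the $\mathcal M(z)$ are continuous martingales with $d\langle\mathcal M(z),\mathcal M(w)\rangle=\operatorname{Re}b\,dr$.*

*Proof.* We take $\epsilon$ so small that every factor $s^{-C}$ below is at most $N^{1/100}$.

**The initial time.** Put $\tau_0=T-r_0$. We choose $\hat\beta_z$ so that $m=\hat\beta_z$ exactly at time $r_0$, that is, $\eta/m=\tau_0$.

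As a function of $\eta^2$, the quantity $\eta/m=1/\operatorname{tr}(YY^*+\eta^2)^{-1}$ has slope at least $1$, by Cauchy–Schwarz. So by (I1), w.o.p. there is a unique solution, and $\hat\beta-\beta=O(N^{-3/4})$. Its derivatives in $z$ up to order three are $O(s^{-C})$, by the implicit function theorem and $\|\mathcal G\|\le1/\eta$. On the exceptional event, put $\hat\beta=\beta$.

By (I1) and (2.2),
$$\|J_{r_0}-J_{r_0}^\circ\|\le N^{-1/2},\qquad\|J_{r_0}\|\le1/\tau_0.$$
Define
$$\hat J_r=J_{r_0}\big(1-(r-r_0)J_{r_0}\big)^{-1},\qquad\hat d_r=\det\big(1-(r-r_0)J_{r_0}\big).$$
Then $\partial_r\hat J=\hat J^2$, $\|\hat J_r\|\le1/\tau$, and $\hat d_r>0$ for $r<T$.

We compare $\hat d_r$ with its deterministic counterpart $d_r/d_{r_0}$. At $r=T$ both are nonnegative. Both vanish at $z=w$; for $\hat d_T$ this follows from (2.1). Their difference therefore vanishes to second order on the diagonal.

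That difference is $O(N^{-1/2}s^{-C})$, and its third derivatives are $O(s^{-C})$. By interpolation, its second derivatives are $O(N^{-1/7})$. Moreover, the $r$-derivatives of the two functions differ by $O(N^{-1/2}s^{-C})$. Hence
$$|\hat d_r-d_r/d_{r_0}|\le CN^{-1/7}(|z-w|^2+\tau).$$
By (2.4) this is a relative error $O(N^{-1/7})$. Cramer's rule now gives
$$\|\hat J_r-J_r^\circ\|\le CN^{-1/7}/\tau.\tag{5.1}$$

**Itô's formula.** Put $e=m-\hat\beta$ and $d\mathcal A=\left(\begin{smallmatrix}0&dA\\-dA^*&0\end{smallmatrix}\right)$. Since $d\mathcal A\,\mathcal G\,d\mathcal A=-m\,dr$ and $d\eta=-\hat\beta\,dr$,
$$d\mathcal G=-\mathcal G\,d\mathcal A\,\mathcal G-e\,\mathcal G^2dr,\qquad d\big(L-N\tau\hat\beta^2\big)=2\operatorname{Re}\operatorname{Tr}(R^*dA)+Ne^2dr.\tag{5.2}$$
The martingale part of $dP$ is $-P\,dA\,R^*-R\,dA^*P$, and that of $dR$ is $P\,dA\,\tilde P-R\,dA^*R$. The cross variations contribute $a(b+\bar b)\,dr$ to $da$, the analogous term to $d\tilde a$, and $(b^2+a\tilde a)\,dr$ to $db$. These are the entries of $J^2dr$.

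Fix $z,w$, and stop when $|e|>\hat\beta/t$ at either point. Until then,
$$de=-e\operatorname{tr}(P^2-RR^*)\,dr+d\mathcal M^{(2)},\qquad dJ=\big[J^2+O\big((|e_z|+|e_w|)\tau^{-2}\big)\big]dr+d\mathcal M^{(3)}.$$
The martingale $\mathcal M^{(j)}$ consists of terms $\int\operatorname{tr}(E\,dA)$ and their conjugates, where $E$ is a product of $j$ resolvent blocks. By (2.1), $\|E\|_{\rm HS}^2\le CN\tau^{1-2j}$. The bracket up to time $r$ is thus at most $CN^{-2}\tau^{2-2j}$.

The exponential martingale inequality, applied on dyadic ranges of $\tau$, gives $|\mathcal M^{(j)}_r|\le t/(N\tau^{j-1})$ for all $r$. The failure probability is at most $Cte^{-ct^2}$.

By (2.1) and (2.2), both $|\operatorname{tr}(P^2-RR^*)|$ and $\|J\|$ are at most $(1+1/t)/\tau$. Since $e_{r_0}=0$ and $N^{1/t}$ is constant, Gronwall's inequality gives (a). In particular, the stopping time is never reached.

Next write $J^2-\hat J^2=J(J-\hat J)+(J-\hat J)\hat J$. Gronwall's inequality with rate $(2+1/t)/\tau$ gives $\|J-\hat J\|\le Ct^3/(N\tau^2)$. With (5.1), this proves (b).

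For (d), integrate the second identity in (5.2). Its drift is $O(t^4/(N\tau))$ by (a). Replacing $\hat\beta$ by $\beta$ in $L-N\tau\hat\beta^2$ costs
$$O\big(N\tau\,(|e|\,|\hat\beta-\beta|+|\hat\beta-\beta|^2)\big)=O(N^{-1/2}).$$

**The overlap.** The errors in the equation for $a$ are proportional to $a$. For the drift, this follows from $\pm(P^2-RR^*)\le P/\eta$. For the martingale, (2.1) gives
$$\|R_z^*P_wP_z\|_{\rm HS}\le\eta_z^{-1}\|P_z^{1/2}P_wP_z^{1/2}\|_{\rm HS}\le Na/\eta_z.$$
So $da/a$ has drift $\operatorname{Tr}J+O(t^2/(N\tau^2))$, and its martingale part has bracket $O(1/(N\tau))=O(t^{-10})$. By (b) and (2.4), w.o.p. $a_r\le Ca_{r_0}d_{r_0}/d_r\le C/d_r$. This proves (c).

Finally, all the resolvent quantities are $N^4$-Lipschitz in $z$ and $w$. A union bound over a grid of mesh $N^{-10}$ makes (a)–(c) uniform, and hence also (d). ∎

## 6. Matrices with a Gaussian component

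We keep the flow of §5 and consider two cases: either $s$ and the law of $A_{r_0}$ are fixed, or $s=s_N$. We use the time variable $k$ defined by $r=1-e^{-2k}$. The times $k_0,k_1,t_*$ correspond to $r_0,r_1,r_*$, where
$$1-r_*=\tau_*:=t^{30}/N,\qquad k_1\to\infty,\qquad3k_0\le k_1\le t/4.$$
For $\eta\ge0$ and continuous $f\ge0$, put
$$Z^\eta(\lambda,f)=\sqrt t\int_Kf(z)\,\frac{e^{\nu L(A_1-z,\eta)}}{\mathcal N_\nu(z)}\,dz.$$

### 6.1 Checking the martingale criterion

First, for a fixed law and fixed $r<1$, the convergence in (I2) holds in $C(K')$. Indeed, let $\psi$ be any $z$-derivative of $\Phi_r(z)$ of order at most two, viewed as a function of the matrix. Since $\|\mathcal G\|\le C$, we have $\|\nabla\psi\|_{\rm HS}^2\le CN$, and the second derivatives of $\psi$ in any one entry are bounded. The Efron–Stein inequality gives $\operatorname{Var}\psi\le C$. So $\Phi_r-\mathbb E\Phi_r$ is bounded in mean square in the Sobolev space $H^2(K')$, which embeds compactly in $C(K')$.

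Apply Proposition 4 with $T=1$, stopping when one of its estimates fails. Set
$$X_k=\Phi_{r_0}+\mathcal M_r,\qquad v_k=V_{r_0}+\langle\mathcal M\rangle_r.$$
For $k\le t_*$, parts (b) and (d) together with (2.4) give
$$X_k=\Phi_r+o(1),\qquad\langle\mathcal M(z),\mathcal M(w)\rangle_r=C_r(z,w)-C_{r_0}(z,w)+O(t^{-25}).\tag{6.1}$$
In particular $v_k=V_r+o(1)$, so (H1) holds. Since $dr=2\tau\,dk$, part (b) also gives (H2).

For (H3), equations (2.3) and (6.1) give
$$\langle\mathcal M(z)-\mathcal M(w)\rangle_r\le Ce^{2k}|z-w|^2+t^{-20}.$$
Fix an integer $j\le t$ and a disc of radius $2e^{-j}/j$. On the grid of mesh $N^{-10}$, the increments of $\mathcal M$, in the supremum norm over $k\le j+1$, are sub-Gaussian with scale $C(e^j|z-w|+t^{-10})$. Dudley's entropy integral over the disc is at most $C/j+Ct^{-10}\sqrt t\le C/j$.

Hence the oscillation on the disc exceeds $1$ with probability at most $Ce^{-cj^2}$. Sum this over a cover by $Cj^2e^{2j}$ such discs and over $j\ge k_1-1$. The sum tends to zero. Points off the grid are handled by (6.1) and the Lipschitz bound on $\Phi_r$.

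The oscillation of $\Phi_{r_0}$ at scale $e^{-k_1}$ also tends to zero. This follows from tightness when $s$ is fixed, and from (2.5) and $e^{-k_1}\le s_N^{3/2}$ when $s=s_N$. So (H3) holds. For fixed $s$, condition $(*)$ holds too, by the last assertion of Proposition 3.

### 6.2 The microscopic scales

**Lemma 5.** *Assume $(*)$, and let $0\le\eta=o(1/N)$. Then*
$$Z^\eta(\lambda,f)=(1+o_{\mathbb P}(1))\,\sqrt t\int_KfM_{t_*}+o_{\mathbb P}(1).$$

*Proof.* Let $\mathbb E_*$ denote conditioning on the flow up to time $r_*$. We use Proposition 4 with three terminal times: $1$, $r_*+t^{10}/N$, and $1+\tau_{**}$, where $\tau_{**}=t^{230}/N$. We work on the event that its estimates hold up to $r_*$.

**Conditional moments.** We claim that for $\nu\in[1,4]$ and $0\le\tau'=o(1/N)$, uniformly in $z$,
$$\mathbb E_*|\det(A_{1+\tau'}-z)|^{2\nu}\sim c_\nu(2N\tau_*\beta_z^2)^{\nu^2/2}\exp\Big(\nu\big[L(A_{r_*}-z,\tau_*\beta_z)-N\tau_*\beta_z^2\big]\Big),\tag{6.2}$$
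where $\beta_z^2=1-|z|^2$.

Let $\sigma_i$ be the increasing singular values of $A_{r_*}-z$, and put $\bar\tau=\tau_*+\tau'$. After rescaling, we apply Lemma 2 with $y_i=N\sigma_i^2/\bar\tau$ and $n=\lceil t^2\rceil$.

To bound $y_n$, use the terminal time $r_*+t^{10}/N$. It provides a height $\eta_1\asymp t^{10}/N$ for which the numbers $u_i=\eta_1^2/(\sigma_i^2+\eta_1^2)$ satisfy
$$\sum u_i=N\eta_1m\le Ct^{10},\qquad\sum u_i^2=N\eta_1^2a\ge ct^{10}.$$
Since $\sum u_i^2\le n+u_n\sum u_i$, we get $u_n\ge c$. So $\sigma_n\le Ct^{10}/N$ and $ny_n\le Ct^{-8}$.

After rescaling, $S$ becomes the maximum over $u$ of $\psi(u)=L(A_{r_*}-z,u)-Nu^2/\bar\tau$. Use the terminal time $1$, with $w=z$. By (a),
$$\psi'(u)=2N(m-u/\bar\tau)=O(t^2/\tau_*)\quad\text{at }u=\tau_*\hat\beta_z.$$
By (b), $\psi''(u)=2N(b-a-1/\bar\tau)\sim-2N/\tau_*$ whenever $u\sim\tau_*\beta_z$. So the maximizer is $\tau_*\beta_z+O(t^2/N)$, and $S=\psi(\tau_*\beta_z)+o(1)$. At the maximizer,
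$$Q=\frac{\bar\tau^2a}{Nu^2}\sim\frac1{2N\tau_*\beta_z^2}.$$
This proves (6.2).

Put $W_1(z)=|\det(A_1-z)|^{2\nu}/\mathcal N_\nu(z)$. Let $W_r(z)$ be its conditional expectation given the flow up to time $r$. By (2.3), $d_{r_*}(z,z)\sim2\tau_*\beta_z^2$. Applying (6.2) at $\nu$ and at $2\nu$, and using (6.1), we obtain
$$W_{r_*}\sim M_{t_*},\qquad\mathbb E_*W_1^2\le t^{90}W_{r_*}^2.\tag{6.3}$$

**A gradient bound.** For $r<1$, $W_r(z)$ is a smooth function of $A_r-z$ that depends only on its singular values $\sigma_i$. As a function of one $\sigma_i$, it has the form $\mathbb E|\sigma_i\zeta_1+\zeta_2|^{2\nu}$ for random variables $\zeta_1,\zeta_2$.

This function is even and convex, so it increases on $[0,\infty)$. The same is true of $u\mapsto\mathbb E|\zeta_1+u\zeta_2|^{2\nu}$, which equals $\sigma_i^{-2\nu}W_r$ at $u=1/\sigma_i$. Hence
$$0\le\partial_{\sigma_i}W_r\le2\nu W_r/\sigma_i.\tag{6.4}$$
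The matrix gradient $\nabla W_r(z)$ has the same singular vectors as $A_r-z$, and its singular values are the derivatives in (6.4).

**Decorrelation.** For $r\in[r_*,1]$, use the heights $\eta_z\asymp\tau_{**}$ belonging to the terminal time $1+\tau_{**}$. Stop if the estimates for that terminal time fail, which w.o.p. does not happen. We have
$$d\langle W(z),W(w)\rangle=\frac1{2N}\operatorname{Re}\operatorname{Tr}\big(\nabla W(z)^*\nabla W(w)\big)\,dr.$$

Let $\Pi_z$ project onto the left singular vectors with $\sigma_i\le\eta_z$. By (6.4) and (a),
$$N^{-1}\|(1-\Pi_z)\nabla W_r\|_{\rm HS}^2\le CW_r^2\,m/\eta_z\le CW_r^2/\tau_{**}.$$
This part of the gradient therefore contributes at most $C(\tau_*/\tau_{**})\mathbb E_*W_1^2=Ct^{-200}\mathbb E_*W_1^2$ to the variance. The whole gradient contributes at most $\mathbb E_*W_1^2$.

Since $\Pi_z\le2\eta_zP_z$, part (c) gives
$$\|\Pi_z\Pi_w\|^2\le4N\eta_z\eta_w\,a\le Ct^{-200}\qquad\text{if }|z-w|\ge t^{330}N^{-1/2}.$$
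For such pairs, split both gradients with $\Pi_z,\Pi_w$ and apply Cauchy–Schwarz. With (6.3), this gives
$$|\operatorname{Cov}_*(W_1(z),W_1(w))|\le Ct^{-10}M_{t_*}(z)M_{t_*}(w).$$
For closer pairs, (6.3) gives the same bound with $t^{90}$ in place of $t^{-10}$.

Outside $\mathcal B$ we have $M_{t_*}\le CNe^{-g(t/2)}$, and $\int M_{t_*}$ is tight. Hence
$$\operatorname{Var}_*\Big(\sqrt t\int_{K\setminus\mathcal B}fW_1\Big)\le Ct^{-9}\Big(\int M_{t_*}\Big)^2+Ct^{751}e^{-g(t/2)}\int M_{t_*}\to0$$
in probability. The contribution of $\mathcal B$ has conditional mean $O(\sqrt t\int_{\mathcal B}M_{t_*})$, which tends to zero by Proposition 3. With (6.3), this proves the lemma for $\eta=0$.

**Positive $\eta$.** Apply (3.1) to the increment from time $1$ to time $1+\eta$, and keep only $x\ge N\eta$ in the integral. This gives
$$e^{L(A_1-z,\eta)}\le e^{N\eta}\,\mathbb E\big[|\det(A_{1+\eta}-z)|^2\,\big|\,A_1\big].$$
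By Jensen's inequality and (6.2), $\mathbb E_*Z^\eta\le(1+o(1))\mathbb E_*Z^0$. Since $Z^\eta\ge Z^0$, Markov's inequality finishes the proof. ∎

We now express the result as a smooth function of $A_{r_1}$. Let $\tilde H=1+H*\phi$, where $\phi$ is a fixed mollifier in the variable $x$. For $v\le t/2$, (4.2) shows that $\tilde H-H$ and each $x$-derivative of $\tilde H$ are bounded. Also $\tilde H\ge1$. Put
$$\tilde Z_k(\lambda,f)=\int_Kf\,e^{\gamma\Phi_r-\gamma^2V_r/2}\,\tilde H(V_r,2V_r-\Phi_r)\,dz,\qquad I_r(\varphi)=\int\varphi\,\Phi_r^{1+s_N}\,dz.$$

**Corollary 6.** *Assume $(*)$, and let $0\le\eta=o(1/N)$. Then*
$$Z^\eta(\lambda,f)=(1+o_{\mathbb P}(1))\tilde Z_{k_1}(\lambda,f)+o_{\mathbb P}(1),\qquad I_1(\varphi)=I_{r_1}(\varphi)+o_{\mathbb P}(1).$$

*Proof.* The first claim combines Lemma 5, Proposition 3, (6.1) and $(*)$. For the second, use Proposition 4 with $T=1+s_N$. By (b) and (2.4), the bracket of $\int\varphi\mathcal M$ over $[r_1,1]$ is at most $C\int_{r_1}^1(\log(1/\tau)+\omega/\tau)\,dr$. This tends to zero. ∎

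### 6.3 The Gaussian limit

Let $s$ be fixed. Let $(G_k)_{k\ge k_0}$ be a continuous Gaussian field on $K'$ with independent increments in $k$, such that $G_k$ has covariance $C_r$. It exists because $C_{r_0}$ is positive semidefinite by (I2), and the increments of $C_r$ are positive semidefinite by (6.1).

**Lemma 7.** *As $k\to\infty$, $\int_Ke^{2G_k-2V_r}\to0$ in probability, and*
$$\Big((2V_r-G_k)^+e^{2G_k-2V_r}\,dz\big|_K,\ \big(\textstyle\int\varphi_jG_k\big)_j\Big)\Longrightarrow\big(D_\kappa,(G_\kappa(\varphi_j))_j\big).$$

*Proof.* By (2.3) and (I5), the measures $\mu_k=\sqrt k\,e^{2G_k-2V_r}dz$ converge in law to $\sqrt{2/\pi}\,D_\kappa$.

This convergence is joint with the field averages. Indeed, for bounded continuous $\psi$, the Cameron–Martin formula gives
$$\mathbb E\Big[e^{\int\varphi G_k-\frac12\operatorname{Var}\int\varphi G_k}\,\psi(\mu_k)\Big]=\mathbb E\,\psi\big(e^{2C_r\varphi}\mu_k\big).$$
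The same identity holds for $\hat G_k$. In both cases the shift converges uniformly to $K_\kappa\varphi$. So the two joint laws have the same limit.

The family $X_k=G_k$, $v_k=V_r$ satisfies (H1)–(H3), by the arguments of §6.1 without error terms. Apply Proposition 3 with $\lambda=0$, $k_1=k$ and $t_*=t-\log t$. Its last assertion gives the first claim.

Choose $t=t(k)$ so large that (4.3) lets us replace $H$ by $\sqrt{2/\pi}\,x^+$ with error $o_{\mathbb P}(1)$. Then
$$\mu_{t_*}(f)-\sqrt{2/\pi}\int_Kf\,x_k^+M_k\to0\quad\text{in probability}.$$
Finally, $\int\varphi(G_{t_*}-G_k)\to0$ in $L^2$. ∎

## 7. Proof of Theorem 1

### 7.1 Four-moment comparison

Put $\delta=\epsilon/10$. An *observable* is a function of a matrix $A$ of one of the two forms
$$\int\varphi(z)L(A-z,\eta(z))\,dz+\text{const},\qquad\int_K\chi\big(z,L(A-z,\eta(z))\big)\,dz.$$
Here $\chi\ge0$ and $|\partial_L^j\chi|\le C\chi$ for $j\le5$. The heights lie in $[\eta_{\min},N^{-\delta}]$, where $\eta_{\min}\ge N^{-1-\delta}$.

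**Lemma 8.** *Let $A,A'$ be i.i.d. matrices whose entry laws have the same mixed moments up to order three, and whose fourth mixed moments differ by at most $\Delta$. Put $\Theta=1+N^\delta/(N\eta_{\min})$. For a finite vector $O$ of observables and $\psi\in C_c^\infty$,*
$$|\mathbb E\psi(O(A))-\mathbb E\psi(O(A'))|\le C\big(\Delta\Theta^4+N^{-1/2}\Theta^5\big).$$

*Proof.* Let $A^\theta$ have i.i.d. entries, each drawn from the second law with probability $\theta$ and from the first otherwise. Write $\Psi_{ab}(x)$ for $\psi(O(A^\theta))$ with the entry $(a,b)$ replaced by $x$. Let $x,x'$ be independent entries of the two types. Then
$$\partial_\theta\,\mathbb E\psi(O(A^\theta))=\sum_{a,b}\mathbb E[\Psi_{ab}(x')-\Psi_{ab}(x)].$$

By (2.1), $\eta\max|\mathcal G_{ij}|$ is nondecreasing in $\eta$. So (I1) gives $\max|\mathcal G_{ij}|\le C\Theta$ w.o.p., at all the heights in use. By the resolvent identity, this bound persists when one entry is replaced by any $x$ with $|x|\le N^{-2/5}$. The resulting event depends only on the other entries.

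On that event, the $j$th derivatives of $L$ in $x$ are $O(\Theta^j)$. Since $\psi$ has compact support, the same holds for $\Psi_{ab}$.

Expand $\Psi_{ab}$ about $0$ to order four. The terms of order at most three cancel. The fourth-order terms contribute $O(N^{-2}\Delta\Theta^4)$, and the remainder contributes $O(N^{-5/2}\Theta^5)$. The exceptional event and the values $|x|>N^{-2/5}$ contribute $O(N^{-D})$ for every $D$. Sum over the $N^2$ entries. ∎

### 7.2 Removing the Gaussian component

Let $\xi$ have the original law, with cumulant $\kappa$. Let $\iota$ be an independent Bernoulli variable with mean $(1-s)^3$. Start the flow of §5 from entries $N^{-1/2}\iota\xi/(1-s)$, and call it $A_r^{(s)}$.

The variable $\iota\xi/(1-s)$ has variance $1-s$ and the same third moments as $\xi$. Its fourth moments are those of $\xi$ divided by $1-s$. The cumulant of the flow is
$$\kappa_s=\frac{\kappa+2}{1-s}-2(1-s)^2\in[\kappa,\kappa+Cs].$$

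Fix finitely many $\lambda_i$, continuous $f_i\ge0$, and $\eta_i\in\{\eta_0,2\eta_0\}$, where $\eta_0=N^{-1-\delta}$. Consider the vectors
$$O=\big(Z^{\eta_i}(\lambda_i,f_i),\,I_1(\varphi_j)\big),\qquad\tilde O_k=\big(\tilde Z_k(\lambda_i,f_i),\,I_r(\varphi_j)\big),\qquad O_\kappa^\infty=\big(F(\lambda_i)D_\kappa(f_i),\,G_\kappa(\varphi_j)\big).$$
The first two are vectors of observables. Changing the cumulant in their definitions by $O(s)$ multiplies the masses by $1+O(s)$ and shifts the averages by $O(s)$.

**Step 1: fixed $s$.** For fixed $k$, we have $\Phi_r\Rightarrow G_k$ in $C(K')$. Also $\Phi_r^{1+s_N}-\Phi_r\to0$ by (2.5). By (4.3) and Lemma 7, it follows that $\tilde O_{k_1}\Rightarrow O_{\kappa_s}^\infty$ when $k_1\to\infty$ slowly enough.

Corollary 6 gives $O\Rightarrow O_{\kappa_s}^\infty$. Applying the corollary again, now with $k_1=3\epsilon t$, gives
$$\tilde O_{3\epsilon t}\Longrightarrow O_{\kappa_s}^\infty.$$
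Condition $(*)$ also holds for this $k_1$, by §6.1.

**Step 2: $s=s_N$.** Keep $k_1=3\epsilon t$, so that $1-r_1=s_N^3$. Compare $A_{r_1}^{(s_N)}$ with $A_{r_1}^{(s)}$ for fixed $s$. We apply Lemma 8 to $\tilde O_{k_1}$ and to the observables
$$(\log k_1)^3\int_Ke^{\gamma\Phi_{r_1}-\gamma^2V_{r_1}/2}\,dz.$$
All heights are at least $cs_N^3$, so $\Theta\le2$. The error is therefore $O(s)+o(1)$, with a constant independent of $s$.

We now let $s\to0$. The field $G_{\kappa_s}$ can be realized as $G_\kappa$ plus an independent Gaussian multiple of $1-|z|^2$, with variance $O(s)$. By (I5), this multiplies the chaos by a factor tending uniformly to $1$. Hence $O_{\kappa_s}^\infty\Rightarrow O_\kappa^\infty$.

It follows that for $s=s_N$, condition $(*)$ holds and $\tilde O_{k_1}\Rightarrow O_\kappa^\infty$. By Corollary 6, $O(A_1^{(s_N)})\Rightarrow O_\kappa^\infty$.

**Step 3: the original law.** Compare $A_N$ with $A_1^{(s_N)}$. In Lemma 8 we now have $\Delta=O(N^{-10\delta})$ and $\Theta\le2N^{2\delta}$, so the error tends to zero. Thus $O(A_N)\Rightarrow O_\kappa^\infty$.

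In particular, $Z^{2\eta_0}(\lambda,f)-Z^{\eta_0}(\lambda,f)\to0$ in probability, because the pair converges to a diagonal limit.

To remove the regularization, put $u_i=\eta_0^2/(\sigma_i^2+\eta_0^2)$, where $\sigma_i$ are the singular values of $A_N-z$. Relative to the density of $Z^{\eta_0}$, the densities of $Z^0$ and $Z^{2\eta_0}$ are
$$\prod(1-u_i)^\nu\ge1-\nu\sum u_i,\qquad\prod(1+3u_i)^\nu\ge1+3\nu\sum u_i.$$
Hence $0\le Z^{\eta_0}-Z^0\le\frac13(Z^{2\eta_0}-Z^{\eta_0})$. For the original matrix, we conclude that
$$\big(Z^0(\lambda_i,f_i),\,I_1(\varphi_j)\big)\Longrightarrow O_\kappa^\infty.\tag{7.1}$$

### 7.3 Field averages, marks and the curve

**Field averages.** We show that $I_1(\varphi)-\mathcal Y_N(\varphi)\to0$ in probability. By (I2), $\mathbb EI_1(\varphi)\to0$. It remains to control the centred version of
$$\int\varphi(z)\big[L(A_N-z,\eta(z))-L(A_N-z,0)\big]dz,$$
where $\eta(z)\asymp s_N$ is the height in $I_1$. We split the height interval at $\eta_c$.

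For the part below $\eta_c$, cut off the logarithmic potential of $\varphi$. This writes $\varphi=\Delta f-\varphi'$, with $f\in C_c^\infty(\mathbb C)$ and $\varphi'$ supported in $\{|z|\ge4\}$. The term with $\Delta f$ is negligible by (I3).

W.o.p. $\|A_N\|\le3$, and then the term with $\varphi'$ is $O(N\eta_c^2)=o(1)$. The exceptional event is negligible in $L^1$, since local integrals of $|\log|\det(A_N-z)||$ have polynomially bounded second moments.

The part above $\eta_c$ equals $2N\int\varphi(z)\int_{\eta_c}^{\eta(z)}m\,d\eta\,dz$. To bound its variance, put $c'=\min(c,\epsilon/4)$. Pairs with $|z-w|<N^{-c'}$ contribute $O(N^{-c'})$, by (I1). The other pairs contribute $O(s_N^2N^{4c'}+N^{-c}t^2)$, by (I3). Both bounds tend to zero.

By (I4), we may replace $\mathcal N_\nu$ by the exact expectation. Thus (7.1) becomes
$$\big(Z_N(\lambda_i)(f_i),\,\mathcal Y_N(\varphi_j)\big)\Longrightarrow\big(F(\lambda_i)D_\kappa(f_i),\,G_\kappa(\varphi_j)\big).\tag{7.2}$$

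**Marks and the curve.** By (I4), uniformly in $z$ and in bounded $\lambda$,
$$Z_N(\lambda)(dz)=e^{\lambda U_N(z)-\lambda^2/2+o(1)}Z_N(0)(dz).\tag{7.3}$$
With (7.2), this shows that $\int\cosh(\lambda u)\,d\Xi_N$ is tight for every fixed $\lambda$. So $\Xi_N$ is tight, and its exponential moments pass to any subsequential limit.

By (7.3), the continuous curve $Z_N(\cdot)$ is uniformly within $o_{\mathbb P}(1)$ of the curve $\lambda\mapsto e^{\lambda U_N-\lambda^2/2}Z_N(0)$. On $[-\Lambda,\Lambda]$, the latter is bounded and Lipschitz in total variation, with constant at most $C\int\cosh((\Lambda+1)u)\,d\Xi_N$. So the curves are tight as well.

Take any subsequential joint limit. By (7.2), its curve and field coordinates have the joint law of $(F(\cdot)D_\kappa,(G_\kappa(\varphi_j))_j)$. By (7.3), its marked coordinate $\Xi$ satisfies
$$\int f(z)e^{\lambda u}\,d\Xi=e^{\lambda^2/2}F(\lambda)D_\kappa(f)=\sqrt{2/\pi}\,D_\kappa(f)\int e^{\lambda u}\rho(du)$$
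almost surely, for a countable dense set of pairs $(f,\lambda)$. Here we may assume $\Lambda\ge1$. Uniqueness of Laplace transforms gives $\Xi=\sqrt{2/\pi}\,D_\kappa\otimes\rho$. This proves Theorem 1. ∎
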